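# A short proof of the Klosin–Papikian theorem on the kernel of Ribet's isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klosin and Papikian used Galois deformation theory to show that, for suitable Eisenstein primes $\ell$, the $\ell$-primary part of the kernel of a minimal isogeny from $J_0(pq)^{\rm new}$ to the Jacobian of a Shimura curve is cuspidal. We give a one-page proof from the Eichler–Shimura relation and the classical description of the reduction at $p$ and $q$. It needs no deformation rings, Selmer groups or Fontaine–Laffaille theory. It also proves the multiplicity-one and non-splitting statements that the original proof quotes.

## 1. Statements and earlier work

Let $p\ne q$ be primes. Put $J=J_0(pq)$, let $A=J^{\rm new}$ be its new quotient, and let $J'$ be the Jacobian of the Shimura curve of discriminant $pq$. All morphisms are defined over $\mathbf Q$, and $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$. Ribet [R80] proved that $A$ and $J'$ are isogenous. Ogg [Og] predicted that, for certain $p$, some isogeny $A\to J'$ has its kernel in the image $\overline{\mathcal C}\subset A$ of the cuspidal group $\mathcal C\subset J$.

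Let $\mathbf T$ be the Hecke algebra, generated by $U_p$, $U_q$ and the $T_t$ for primes $t\nmid pq$. Let $\mathcal E$ be the ideal generated by the $T_t-t-1$. A maximal ideal is *Eisenstein* if it contains $\mathcal E$. Let $S$ be the set of maximal ideals that are Eisenstein or have residue characteristic $2$ or $3$.

Fix a prime $\ell\ge5$ with
$$\ell\mid q+1,\qquad \ell\nmid p\pm1. \tag{1}$$
The other case in [KP20] follows by exchanging $p$ and $q$. Let $\ell^r$ be the exact power of $\ell$ dividing $q+1$, and put
$$\mathfrak m=(\ell,\ U_p-1,\ U_q+1,\ \mathcal E),\qquad W=A[\mathfrak m^\infty],\qquad V=A[\mathfrak m],\qquad C=\overline{\mathcal C}[\ell^\infty].$$

**Theorem 1.** *Suppose there is an isogeny $A\to J'$ whose kernel is a $\mathbf T$-module supported on $S$, and let $\pi$ be one of minimal degree. Suppose that $A/A[\mathfrak m]\cong A$. Then the $\ell$-primary part of $\ker\pi$ is contained in $C\cong\mathbf Z/\ell^r$.*

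We deduce it from an unconditional statement.

**Theorem 2.** *The group $C$ is cyclic of order $\ell^r$. Every $\mathbf T[G]$-submodule of $W$ either is contained in $C$ or contains $V$.*

### Relation to the statement in [KP20]

Theorem 1 is the main theorem of Klosin and Papikian [KP20, Theorem 1.2], with the exponent made explicit. They assume an isomorphism between localized character groups of $A$ at $p$ and $q$. That assumption serves only to produce an isogeny with kernel supported on $S$, so it implies our first hypothesis.

Their conclusion is written as containment in $\overline{\mathcal C}[\ell]\cong\mathbf Z/\ell$. For $r=1$ this is exactly our conclusion. The condition $r=1$ is omitted from their statement, but it is a hypothesis of [KP20, Corollary 2.10], on which their proof rests.

For $r\ge2$ the bound has to be corrected as above. Indeed, Yoo [Y3, Theorem 1.3] proved that under (1) the kernel of *every* isogeny $A\to J'$ contains $C$. So when $r\ge 2$ no isogeny satisfies the bound $\mathbf Z/\ell$, and the uncorrected statement could hold only vacuously. Yoo's theorem also shows that the inclusion in Theorem 1 is an equality, so Theorem 1 is best possible for every $r$. We do not use his theorem in our proofs.

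### Previous proofs

For $pq=65$, Theorem 2 is contained in [KP18, Proposition 4.5]. That proof uses the explicit Hecke algebra, class field theory and computer point counts.

For general level, the only proof I know is that of [KP20], which treats $r=1$ and $\ell\nmid pq$. It has three parts.

1. It quotes Yoo's theorem that $\dim J[\mathfrak m]=2$ [Y2]. It then uses Vatsal's theorem on the Shimura subgroup [Va] to show that $J[\mathfrak m]$ is a non-split extension.
2. It shows that this extension has no non-trivial reducible Fontaine–Laffaille deformations. This takes Selmer group estimates, Herbrand's theorem, and results of Urban, Berger–Klosin and Calegari.
3. It shows that the universal deformation ring surjects onto $\mathbf T_{\mathfrak m}$, using results of Wake and Wang-Erickson.

### What is new

The proof below uses none of these three parts. The main observation is that the decomposition group at $p$ acts trivially on $W$ modulo its toric part. A submodule that avoids the toric part is therefore rational over $\mathbf Q_p$, and the component group at $p$ forces it to be cuspidal. A submodule that meets the toric part contains $V$, by a short computation with inertia at $q$.

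The argument treats all $r$ at once. It also covers $\ell=p$ (for example $\ell=p=5$, $q=19$), which condition (1) allows but [KP20, §2] excludes.

Several ideas are borrowed. Specializing cusps to component groups goes back to Mazur [Ma] and Ogg [Og]. Forcing unramified points into the torus, where Frobenius is a scalar, is Mazur's principle [R90, §6]; Ribet and Yoo used related arguments for $J'[\mathfrak m]$ [Y3, §4]. Extracting module structure from the Eichler–Shimura relation is in the spirit of [Ma, II.14] and [BLR]. The deduction of Theorem 1 from Theorem 2 is that of [KP18, KP20].

## 2. Standard facts

For $s\in\{p,q\}$, fix decomposition and inertia groups $I_s\subset D_s\subset G$. Let $\epsilon$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction modulo $\ell$. By (1), $\ell\ne q$ and $\ell\nmid(p-1)(q-1)$.

**(A) The ideal $\mathfrak m$.** It is the only Eisenstein maximal ideal containing $\ell$, and it is not old.

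Uniqueness is part of the setting of [KP20]. It comes from the list of Eisenstein maximal ideals in [Y1]. Modulo such an ideal of residue characteristic $\ell$, the pair $(U_p,U_q)$ is $(1,1)$, $(p,1)$ or $(1,q)$. These cases occur exactly when $\ell$ divides $(p-1)(q-1)$, $(p^2-1)(q-1)$ or $(p-1)(q^2-1)$, respectively. Under (1) only the last occurs. The ideal is not old because an Eisenstein eigensystem modulo $\ell$ occurs in $J_0(s)$ only if $\ell\mid s-1$ [Ma, II.9.7 and II.14.2].

Hence $J\to A$ induces an isomorphism $J[\mathfrak m^\infty]\cong W$, and we identify these groups. The finite $\mathbf T$-module $\mathcal C$ consists of rational points and is killed by $\mathcal E$. So its $\ell$-primary part lies in $J[\mathfrak m^\infty]$ and is identified with $C$. In particular $C\subset W^G$.

**(B) The Eichler–Shimura relation.** For primes $t\nmid pq\ell$ we have $T_t=\mathrm{Frob}_t+t\,\mathrm{Frob}_t^{-1}$ on $A[\ell^\infty]$. Since $T_t=1+t$ on $V$, Chebotarev's theorem gives
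$$g+\omega(g)g^{-1}=1+\omega(g)\quad\text{on }V,\qquad\text{for all }g\in G. \tag{2}$$

The relation also shows that every endomorphism of $A$ commutes with these $T_t$. By newform theory they generate the image of $\mathbf T\otimes\mathbf Q$ in $\mathrm{End}(A)\otimes\mathbf Q$. So every endomorphism of $A$ commutes with $\mathbf T$.

**(C) Component groups.** Let $\Phi_s$ be the group of geometric components of the special fibre of the Néron model of $J$ at $s$, and write $pq=ss'$. Apart from its $2$- and $3$-primary parts, $\Phi_s$ is cyclic of order $(s-1)(s'+1)$, generated by the image of the cuspidal divisor $(0)-(\infty)$. This is the Mazur–Rapoport computation [Ma, Appendix]; see also [Ed, §4], which includes $s=2,3$. By (1),
$$\Phi_q[\ell^\infty]=0,\qquad\text{and}\qquad C\ \text{ maps onto }\ \Phi_p[\ell^\infty]\cong\mathbf Z/\ell^r. \tag{3}$$

**(D) Toric parts.** There are $\mathbf T[D_s]$-submodules $W_s\subset W$, for $s=p,q$, with the following properties. Here $\lambda$ is the unramified quadratic character of $D_q$.

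- **(D1)** $D_p$ acts on $W_p$ by $\epsilon$, and trivially on $W/W_p$.
- **(D2)** $D_q$ acts on $W_q$ by $\lambda\epsilon$, and on $W/W_q$ by $\lambda$.
- **(D3)** The kernel of the specialization map $W^{I_s}\to\Phi_s$ is contained in $W_s$.

We recall how these are read off from the Tate uniformization ([Gr], [BX, §1]). As $A$ has purely toric reduction at $s$, it is the rigid analytic quotient of an unramified torus $\mathcal T$ by a lattice $\Lambda$. If $X$ is the character group of $\mathcal T$, there is an exact sequence of $\mathbf T[D_s]$-modules
$$0\to\mathrm{Hom}(X,\mu_{\ell^\infty})\to A[\ell^\infty]\to\Lambda\otimes\mathbf Q_\ell/\mathbf Z_\ell\to0,$$
also when $\ell=s$. Define $W_s$ to be the $\mathfrak m$-primary part of the first term.

The modules $X$ and $\Lambda\subset\mathrm{Hom}(X,\mathbf Z)$ are unramified, and Frobenius acts on them as $U_s$ [R90, Propositions 3.7 and 3.8]. Since $U_s^2=1$ on $A$ and $\ell$ is odd, we have $U_p=1$ and $U_q=-1$ on $W$. This gives (D1) and (D2).

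A point in the kernel in (D3) extends to an integral point of the identity component of the Néron model of $J$, hence of $A$. Such points of $A$ are the integral points of $\mathcal T$. Being torsion, the point lies in $W_s$.

## 3. Proofs

### Proof of Theorem 2

**Step 1. We have $W_p^{D_p}=0$ and $W^{D_p}=C\cong\mathbf Z/\ell^r$.**

Since $\ell$ is odd and $\ell\nmid p-1$, the field $\mathbf Q_p$ contains no primitive $\ell$-th root of unity. So $\epsilon(\tau)-1$ is an $\ell$-adic unit for some $\tau\in D_p$, and (D1) gives $W_p^{D_p}=0$.

By (D3), the map $W^{D_p}\to\Phi_p[\ell^\infty]$ is therefore injective. By (3), its restriction to $C$ is already surjective. This proves Step 1.

**Step 2. If $x\in V$ and $x\notin C$, then $x$ generates $V$ as a $G$-module.**

By (D2), $I_q$ acts trivially on $V\cap W_q$ and on $V/(V\cap W_q)$. Its image in $\mathrm{GL}(V)$ is thus an $\ell$-group, hence tame, hence cyclic. Choose $\sigma\in I_q$ generating this image, and write $\sigma=1+\nu$ on $V$. Then $\nu^2=0$ and $\omega(\sigma)=1$. Put
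$$L=\ker\nu=V^{I_q}.$$

Let $g\in G$. Relation (2) for $\sigma g$ reads
$$(1+\nu)g+\omega(g)g^{-1}(1-\nu)=1+\omega(g).$$
Subtracting (2) for $g$ gives $\nu g=\omega(g)g^{-1}\nu$. Hence $L$ is $G$-stable.

Since $\Phi_q[\ell^\infty]=0$, (D3) gives $L\subset W_q$. By (D2), a Frobenius element $\phi\in D_q$ acts on $L$ as $-q\equiv1 \pmod \ell$, while $\omega(\phi)=-1$. So on $L$ the relations (2) for $g$ and for $g\phi$ read
$$g+\omega(g)g^{-1}=1+\omega(g),\qquad g-\omega(g)g^{-1}=1-\omega(g).$$
Adding them gives $g=1$ on $L$. By Step 1, $L\subset C[\ell]$, so $\dim L\le1$. As $\nu V\subset L=\ker\nu$, it follows that $\dim V\le2$.

Now let $x\in V$ with $x\notin C$. Then $x\notin L$, and $\nu x$ is a non-zero element of $L$. So $x$ and $\nu x=\sigma x-x$ form a basis of $V$. This proves Step 2.

**Step 3. Conclusion.**

Let $H\subset W$ be a $\mathbf T[G]$-submodule not contained in $C$. By Step 1 there are $h\in H$ and $g\in D_p$ with $gh-h\ne0$. By (D1), this element lies in $H\cap W_p$.

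Thus $H\cap W_p$ is a non-zero $\mathbf T$-module, each of whose elements is killed by a power of $\mathfrak m$. It therefore contains some $x\ne0$ killed by $\mathfrak m$. Since $C\cap W_p\subset W_p^{D_p}=0$, we have $x\notin C$. By Step 2, $V\subset H$. ∎

### Proof of Theorem 1

Let $H$ be the $\ell$-primary part of $\ker\pi$. By (A), $\mathfrak m$ is the only ideal in $S$ containing $\ell$. So $H$ is a $\mathbf T[G]$-submodule of $W$.

Suppose that $V\subset H$. Then $\pi=\pi'\circ\eta$, where $\eta$ is the endomorphism $A\to A/V\cong A$ and $\pi':A\to J'$ is an isogeny. By (B), $\eta$ commutes with $\mathbf T$. So $\ker\pi'=\eta(\ker\pi)$ is again a $\mathbf T$-module supported on $S$. Since $V\neq0$, we have $\deg\pi'<\deg\pi$, which contradicts minimality.

Hence $V\not\subset H$, and Theorem 2 gives $H\subset C\cong\mathbf Z/\ell^r$. ∎

**Remark.** The group $W$ is non-zero and divisible, so it is not contained in the finite group $C$. Step 3 with $H=W$ then produces an $x\in V$ outside $C$. By Step 2, $J[\mathfrak m]=V$ has dimension $2$, and $C[\ell]$ is its only $G$-stable line. These are the two facts that [KP20] obtains from the theorems of Yoo and Vatsal.
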